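# Well-posedness and its failure for supercritical reaction–diffusion equations with nonlinear boundary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation with interior absorption of order $p$ and an explosive boundary flux of order $q$. If $p+1>2q$, we prove global well-posedness with Lipschitz dependence in every $L^r$, $1\le r<\infty$. This settles the questions of uniqueness and continuity at $t=0$ left open by Rodríguez-Bernal and Vidal-López. At the critical balance $p+1=2q$ we prove a universal bound and the existence of an attractor under the optimal condition on the coefficients, and we give a dimension-free criterion for well-posedness. We also show that uniqueness can fail there however strong the absorption is, and we locate the threshold up to constants.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Consider
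$$u_t-\Delta u+f(u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=g(u)\ \text{ on }\Gamma. \tag{P}$$
We assume that $f,g\in C^1(\mathbb R)$ and that, for some $p,q>1$, $a,b>0$ and $C_0\ge0$,
$$f'(s)\ge pa|s|^{p-1}-C_0,\qquad |g'(s)|\le qb|s|^{q-1}+C_0. \tag{H}$$
These hypotheses are weaker than those of [RV], where $a=c_f$ and $b=C_g$. The *model problem* is $f(s)=a|s|^{p-1}s$, $g(s)=b|s|^{q-1}s$.

A *solution* is a function in $C^{2,1}(\Omega\times(0,T))\cap C^{1,0}(\overline\Omega\times(0,T))$ that satisfies (P). Nothing is required of it at $t=0$. We call (P) *well posed in $L^r$* if the following hold.

- For each $u_0\in L^r(\Omega)$ there is a solution on $(0,\infty)$ with $u(t)\to u_0$ in $L^r$ as $t\to0$.
- It is the only solution with this property on any interval $(0,T)$.
- The map $u_0\mapsto u$ is continuous from $L^r$ to $C([0,T];L^r)$ for every $T$.

### Known results

For nonlinearities with these power growths, (P) is locally well posed in $L^r$ when $r>1$ and $r>r_0:=\max\{N(p-1)/2,\,N(q-1)\}$ [ACR]. Supercritical problems, with $r<r_0$, are in general ill posed [AR].

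If $p+1>2q$, the problem is dissipative and has an attractor for $r\ge r_0$ [RT, R]. If $p+1<2q$, the model has solutions that blow up [RT]. If $p+1=2q$ and $N=1$, all positive solutions of the model with bounded data stay bounded exactly when $a>qb^2$ [CFQ].

The best result I know for $r<r_0$ is that of Rodríguez-Bernal and Vidal-López [RV], which I quote from the arXiv version. For $p+1>2q$ and $1<r<r_0$, they construct solutions as subsequential limits of problems with truncated flux. These solutions approach the attractor and are asymptotically bounded by two extremal equilibria. They are bounded in $L^r$, but are shown to attain their data only in $L^s_{\rm loc}(\Omega)$ with $s<r$. Even uniqueness of the limit is proved only for solutions of one sign. Continuous dependence, $L^1$ data and the case $p+1=2q$ are not covered.

### New results

**Theorem 1.** *Let $p+1>2q$ and $1\le r<\infty$. Then (P) is well posed in $L^r$. With $\delta=\frac12-\frac{q-1}{p-1}>0$ and a constant $C$ independent of the data,*
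$$\|(u(t)-v(t))_+\|_r\le e^{C(t^\delta+t)}\|(u_0-v_0)_+\|_r\qquad(t\ge0). \tag{1}$$
*Every solution constructed in [RV] coincides with this one.*

For $p+1\ge2q$, define
$$\gamma=0\quad\text{if }p+1>2q,\qquad \gamma=b\sqrt{q/a}\quad\text{if }p+1=2q.$$

**Theorem 2.** *Let $p+1\ge2q$ and $\gamma<1$. Every solution extends to $(0,\infty)$. For each $\kappa\in(\gamma,1)$ there is $t_\kappa>0$ such that every solution satisfies*
$$\|u(t)\|_\infty\le\big[(p-1)a(1-\kappa)^2\min\{t,t_\kappa\}\big]^{-1/(p-1)}. \tag{2}$$
*There are a compact invariant set $\mathcal A\subset C^1(\overline\Omega)$ and equilibria $\varphi^\pm\in\mathcal A$ such that, as $t\to\infty$ and uniformly over all solutions,*
$$\operatorname{dist}_{C^1}(u(t),\mathcal A)\to0,\qquad \varphi^--o(1)\le u(t)\le\varphi^++o(1).$$

By [CFQ], the condition $\gamma<1$ cannot be relaxed. For $p+1>2q$, the set $\mathcal A$ is the attractor of [RV], where the rate in (2) is obtained only in $L^s$ with $s<\infty$.

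**Theorem 3.** *Let $p+1=2q$ and $\gamma<1$. Put*
$$\omega=\frac{\gamma}{1-\gamma},\qquad r_*=1+\sqrt{2q(q-1)}\,\omega+q\omega^2.$$
*Let $1\le r<\infty$. Then (P) is well posed in $L^r$ if $\max\{r,q-1\}>r_*$, and also if $r>N(q-1)$.*

The number $r_*$ does not depend on $N$ or $\Omega$, and $r_*\to1$ as $\gamma\to0$. The subcritical case $r>N(q-1)$ is included for use below. The next theorem shows that the true threshold has the form $1+O(\gamma^2)$, and that this order is exact.

**Theorem 4.** *There are $c_\Omega,C_\Omega>0$, depending only on $\Omega$, such that the following hold for the model problem with $p+1=2q$ and $1\le r<\infty$.*

*(a) If $\gamma\le1/6$ and $\max\{r,q-1\}>1+C_\Omega\gamma^2$, the problem is well posed in $L^r$.*

*(b) Let $\gamma<1$ and $\max\{r,q-1\}<1+c_\Omega\gamma^2$. Suppose that $r<N(q-1)$ or $r=N(q-1)=1$. Then there is a solution $u\ge0$, $u\not\equiv0$, with $\|u(t)\|_r\to0$ as $t\to0$.*

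So the strict inequality in Theorem 1 is necessary. In $L^1$ we obtain a classification of all exponents.

**Corollary 5.** *There is $\gamma_0(q)\in(0,1]$, equal to $1$ for $q\le2$, with the following property. If $b\sqrt{q/a}<\gamma_0(q)$, the model problem is well posed in $L^1$ if and only if*
$$p+1>2q,\qquad\text{or}\qquad p+1=2q\ \text{ and }\ q\notin[1+\tfrac1N,\,2].$$

*Proof.* For $q>2$, choose $\gamma_0$ so that $r_*<q-1$ whenever $\gamma<\gamma_0$. Apply Theorems 1, 3 and 4(b), and the blow-up result of [RT] for $p+1<2q$. ∎

The mechanism is as follows. By (2), the difference of two solutions satisfies a Robin condition with coefficient $O(t^{-(q-1)/(p-1)})$. This is square integrable at $t=0$ exactly when $p+1>2q$. At equality, differences can grow like a power of $t$, and the size of that power decides well-posedness.

The proofs use several classical ideas: Keller–Osserman barriers (compare [CFQ, A] for this problem), Kato's inequality, and Marcinkiewicz-type truncation. Non-uniqueness from zero data for a pure source term goes back to Haraux and Weissler [HW].

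## 2. Conventions

Put $\alpha=1/(p-1)$ and $d=\operatorname{dist}(\cdot,\Gamma)$. Fix $t_\Omega\in(0,1]$ so that $d$ is smooth on $\{d\le3\sqrt{t_\Omega}\}$. Let $h(y)=(1-y/3)_+^3$. Then $h\in C^2[0,\infty)$ and
$$0\le h\le1,\qquad |h'|\le1,\qquad h'(0)=-1,\qquad h''-\tfrac y2h'\le\tfrac23+\tfrac29=\tfrac89.$$

We use the following standard facts; see [L, ACR].

**(S1)** Each $\phi\in C(\overline\Omega)$ generates a unique solution $S(t)\phi$ that is continuous up to $t=0$. It exists as long as it stays bounded, and it depends continuously on $\phi$ in the sup norm. Bounded classical sub- and supersolutions obey the comparison principle.

**(S2)** A family of solutions that is bounded on $\overline\Omega\times[s,T]$ is precompact in $C^{1,0}(\overline\Omega\times[s',T])$ for $s'>s$. Its limits are solutions.

We also use the *first contact argument*. A solution $u$ cannot touch a strict supersolution $U$ from below for a first time. Indeed, at an interior contact point we would have $(\partial_t-\Delta)(U-u)\le0$, and at a boundary contact point $\partial_\nu(U-u)\le0$.

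## 3. Barriers and the universal bound

**Lemma 6.** *Let $p+1\ge2q$ and $\gamma<\kappa<1$. There are $\varepsilon>0$ and a smooth function $V:[0,\infty)\to[1,(1-\kappa)^{-\alpha}]$ with the following property. Wherever $\ell(x,t)>0$ is smooth and satisfies*
$$\ell+|\nabla\ell|+\ell|\Delta\ell|\le\varepsilon,\qquad 0\le2\alpha\,\ell\ell_t\le a(1-\kappa),$$
*the function $U=\ell^{-2\alpha}V(d/\ell)$ is a strict supersolution of both equations in (P).*

*Proof.* Put $\bar q=(p+1)/2$ and $\bar b=\gamma\sqrt{a/\bar q}$. Then $\limsup_{s\to\infty}g(s)/s^{\bar q}\le\bar b$. Fix $\kappa_1\in(\gamma,\kappa)$ and solve
$$V_0''=\kappa_1aV_0^p,\qquad V_0(0)=(1-\kappa_1)^{-1/(p+1)},\qquad V_0'(0)=-\kappa_1\sqrt{a/\bar q}\;V_0(0)^{\bar q}.$$
The first integral is $(V_0')^2=(\kappa_1a/\bar q)(V_0^{p+1}-1)$. So $V_0$ decreases and reaches $1$, with zero slope, at a finite point. Continue it by the constant $1$. The resulting $C^{1,1}$ function satisfies $V_0''\le\kappa_1aV_0^p$ almost everywhere.

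A sufficiently fine one-sided mollification $V$ of $V_0$ is nonincreasing, has the stated range, and equals $1$ for large arguments. For some $c>0$ it satisfies
$$V''\le\kappa aV^p-c,\qquad -V'(0)>\bar b\,V(0)^{\bar q}.$$

Since $V'$ has compact support, derivatives of $d$ occur only where $d=O(\varepsilon)$. Write $y=d/\ell$. Using $2\alpha p=2\alpha+2$, we find
$$\begin{aligned}
\ell^{2\alpha+2}U_t&=-\ell\ell_t(2\alpha V+yV')\ge-a(1-\kappa)V^p,\\
\ell^{2\alpha+2}\Delta U&=V''+O(\varepsilon),\\
\ell^{2\alpha+2}f(U)&\ge aV^p-O(\varepsilon).
\end{aligned}$$
Hence $\ell^{2\alpha+2}(U_t-\Delta U+f(U))\ge c-O(\varepsilon)$. On $\Gamma$, since $2\alpha\bar q=2\alpha+1$,
$$\ell^{2\alpha+1}(\partial_\nu U-g(U))\ge-V'(0)-\bar b\,V(0)^{\bar q}-o(1)\qquad(\varepsilon\to0).$$
Both expressions are positive for small $\varepsilon$. ∎

**Proof of Theorem 2.** The substitution $u\mapsto-u$ preserves (H), so upper bounds suffice. A constant $\ell$ in Lemma 6 gives
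$$\|S(t)\phi\|_\infty\le C_1\max\{1,\|\phi\|_\infty\}. \tag{3}$$
Thus all solutions are global.

Next take $\ell^2=(p-1)a(1-\kappa)t$, which is admissible on an interval $(0,t_\kappa]$. Then $U\to\infty$ uniformly as $t\to0$, so $u(t+s)\le U(t)$ for every $s>0$. Letting $s\to0$ gives (2) for $t\le t_\kappa$. Time translation gives it for $t>t_\kappa$.

Let $\mathcal B_t$ be the set of values of all solutions at time $t$. By (2) and (S2), these sets are compact in $C^1(\overline\Omega)$. They decrease in $t$, and $S(s)\mathcal B_t=\mathcal B_{t+s}$. Therefore $\mathcal A=\bigcap_t\mathcal B_t$ is nonempty, compact and invariant, and $\mathcal B_t\to\mathcal A$ in the Hausdorff distance. It contains every invariant subset of $C(\overline\Omega)$, so it is the global attractor.

Finally, $U^\pm=\lim_{n\to\infty}S(\cdot)(\pm n)$ are solutions, and comparison gives $U^-\le u\le U^+$ for every solution $u$. Applying this to their own time translates shows that $U^+$ is nonincreasing in $t$ and $U^-$ is nondecreasing. By (S2) they converge uniformly to equilibria $\varphi^\pm$. ∎

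## 4. Differences of solutions and the proof of Theorem 1

For two solutions $u,v$, set
$$F=\int_0^1f'(v+\theta(u-v))\,d\theta\ge-C_0,\qquad K=\int_0^1g'(v+\theta(u-v))\,d\theta.$$
Let $w$ be either $(u-v)_+$ or $|u-v|$. For $r\ge1$ and any positive $\psi$ that is $C^{2,1}$ up to the boundary, we have, in time-integrated form,
$$\frac d{dt}\int_\Omega w^r\psi\le\int_\Omega w^r(\psi_t+\Delta\psi-rF\psi)+\int_\Gamma w^r(rK\psi-\partial_\nu\psi). \tag{4}$$
To see this, multiply the equation for $u-v$ by $j'(u-v)\psi$, with $j$ smooth and convex. Integrate by parts twice and drop the term containing $j''$. Then let $j(s)$ tend to $s_+^r$ or to $|s|^r$.

**Lemma 7.** *Let $0<s<t\le t_\Omega$ and $k>0$. Suppose that $K(\cdot,\tau)\le k\tau^{\delta-1/2}$ on $\Gamma$ for $s\le\tau\le t$.*

*(a) If $0<\delta\le1/2$, then with $C=C(r,\delta,\Omega)$,*
$$\|w(t)\|_r\le\exp\big(C_0t+C(kt^\delta+k^2t^{2\delta})\big)\|w(s)\|_r.$$

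*(b) If $\delta=0$ and $t$ is small in terms of $k$, $C_0$ and $\Omega$, then*
$$\|w(t)\|_1\le e^k(t/s)^{k+k^2}\|w(s)\|_1.$$

*Proof.* In (4) take $\psi=\exp(rk\tau^\delta h(y))$ with $y=d/\sqrt\tau$. Then $1\le\psi\le e^{rk\tau^\delta}$ and $\partial_\nu\psi=rk\tau^{\delta-1/2}\psi$. So the boundary term is nonpositive. Moreover,
$$\frac{\psi_\tau+\Delta\psi}{\psi}=rk\tau^{\delta-1}\Big(\delta h-\frac y2h'+h''+\sqrt\tau\,h'\Delta d\Big)+r^2k^2\tau^{2\delta-1}(h')^2.$$
For $\delta>0$ this is at most $C(k\tau^{\delta-1}+k^2\tau^{2\delta-1})$. For $\delta=0$, $r=1$ and small $\tau$, it is at most $(k+k^2)/\tau-C_0$. Gronwall's inequality gives both claims. ∎

**Lemma 8.** *Let $p+1\ge2q$ and $\gamma<1$. Suppose that whenever a sequence $\phi_n\in C(\overline\Omega)$ converges in $L^r$, the sequence $S(\cdot)\phi_n$ is Cauchy in $C([0,T];L^r)$ for some $T>0$. Then (P) is well posed in $L^r$.*

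*Proof.* Let $\phi_n\to u_0$ in $L^r$. By (2) and (S2), $S(T)\phi_n$ converges uniformly. By (S1), $S(\cdot)\phi_n$ then converges in $C([0,T'];L^r)$ for every $T'$. The limit is a solution with datum $u_0$. Interlacing two sequences shows that the limit depends only on $u_0$, and a diagonal argument shows that this dependence is continuous.

Now let $u$ be any solution with $u(s)\to u_0$ in $L^r$ as $s\to0$. Take $\phi_n=u(1/n)$. Then $S(t)\phi_n=u(t+1/n)\to u(t)$, so $u$ is the solution just constructed. ∎

**Proof of Theorem 1.** By (2) and (H), all pairs of solutions satisfy
$$K\le k\tau^{-(q-1)\alpha}=k\tau^{\delta-1/2}\qquad(0<\tau\le1)$$
with the same $k$. Lemma 7(a), with $s\to0$, gives (1) for $t\le t_\Omega$ for any two solutions that attain their data in $L^r$. Iteration gives (1) for all $t$, and Lemma 8 gives well-posedness.

A solution from [RV] is classical for $t>0$, is bounded in $L^r$ with $r>1$, and tends to $u_0$ in $L^1_{\rm loc}(\Omega)$. By Hölder's inequality near $\Gamma$, it tends to $u_0$ in $L^1(\Omega)$. Uniqueness in $L^1$ identifies it with our solution. ∎

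## 5. Well-posedness at the critical balance

From now on $p+1=2q$ and $\gamma<1$. Thus $(q-1)\alpha=1/2$.

**Proposition 9.** *Let $\sigma>1$. Suppose there are $C$ and $t_1\in(0,t_\Omega]$ such that all pairs of solutions satisfy*
$$\|u(t)-v(t)\|_1\le C(t/s)^{(\sigma-1)\alpha}\|u(s)-v(s)\|_1\qquad(0<s<t\le t_1). \tag{5}$$
*Then (P) is well posed in $L^r$ whenever $\max\{r,q-1\}>\sigma$.*

*Proof.* We verify the hypothesis of Lemma 8 with $T=t_1$. Let $\phi_n\in C(\overline\Omega)$ converge in $L^r$.

*Case 1: $r>\sigma$.* Let $\phi,\tilde\phi$ be continuous and bounded by $\lambda\ge1$. By (3), their solutions satisfy $K\le C\lambda^{q-1}$. Apply Lemma 7(a) with $\delta=1/2$ up to time $t_1\lambda^{-(p-1)}$, and (5) afterwards. This gives
$$\|S(t)\phi-S(t)\tilde\phi\|_1\le C(1+\lambda t^\alpha)^{\sigma-1}\|\phi-\tilde\phi\|_1\qquad(0\le t\le t_1). \tag{6}$$

For any $\phi\in C(\overline\Omega)$ and $j\ge0$, let $\phi^j$ be its truncation at the heights $\pm2^j$. Put $\mu_j=|\{|\phi|>2^j\}|$, so that $\|\phi^{j+1}-\phi^j\|_1\le2^j\mu_j$. Summing (6) gives
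$$\|S(t)\phi-S(t)\phi^i\|_1\le C\sum_{j\ge i}(1+2^jt^\alpha)^{\sigma-1}2^j\mu_j\le C2^{-i(r-\sigma)}\|\phi\|_r^r. \tag{7}$$
By (6) and (7), for every $i$,
$$\|S(t)\phi_n-S(t)\phi_m\|_1\le C2^{i(\sigma-1)}\|\phi_n-\phi_m\|_1+C2^{-i(r-\sigma)}\sup_l\|\phi_l\|_r^r.$$
Hence $S(\cdot)\phi_n$ is Cauchy in $C([0,t_1];L^1)$.

To pass to $L^r$, let $\tilde\mu_i=|\{|S(t)\phi|>2C_12^i\}|$. If $\tilde\mu_i\ne0$, then $2^it^\alpha\le C$ by (2), and so $1+2^jt^\alpha\le C2^{j-i}$ for $j\ge i$. Also $|S(t)\phi^i|\le C_12^i$ by (3). Chebyshev's inequality and the first bound in (7) therefore give
$$2^{ir}\tilde\mu_i\le C\sum_{j\ge i}2^{-(j-i)(r-\sigma)}\,2^{jr}\mu_j.$$
Summing over $i\ge I$, we obtain
$$\int_{\{|S(t)\phi|>2C_12^I\}}|S(t)\phi|^r\le C\int_{\{|\phi|>2^I\}}|\phi|^r\qquad(0\le t\le t_1).$$
So the functions $|S(t)\phi_n|^r$ are uniformly integrable, uniformly in $n$ and $t$. The sequence is therefore Cauchy in $C([0,t_1];L^r)$.

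*Case 2: $r\le\sigma<q-1$.* Let $w=|S(\cdot)\phi_n-S(\cdot)\phi_m|$ and $\rho\in\{1,r\}$. By (2), $Kw^\rho\le Ct^{-(q-1+\rho)\alpha}$. Hence (4) with $\psi=1$ gives
$$\|w(t)\|_\rho^\rho\le C\big(\|w(0)\|_\rho^\rho+t^{(q-1-\rho)\alpha}\big). \tag{8}$$
Fix $\tau\in(0,t_1)$. For $s<\tau$, (5) and (8) with $\rho=1$ give
$$\limsup_{n,m\to\infty}\ \sup_{[\tau,t_1]}\|w\|_1\le Cs^{(q-1-\sigma)\alpha}.$$
Letting $s\to0$ shows that the left side vanishes. By (2), the same holds with the $L^r$ norm. On $[0,\tau]$, (8) bounds $\limsup_{n,m}\sup_t\|w\|_r^r$ by $C\tau^{(q-1-r)\alpha}$. Now let $\tau\to0$. ∎

**Proof of Theorem 3.** By (2) and (H), for $t\le t_\kappa$,
$$K\le\sqrt{\frac q{2(q-1)}}\;\frac\gamma{1-\kappa}\;t^{-1/2}+C_0.$$
So for every $k>k_*:=\omega\sqrt{q/(2(q-1))}$, we have $K\le kt^{-1/2}$ for small $t$. Lemma 7(b) gives (5) with $\sigma=1+2(q-1)(k+k^2)$. This tends to $r_*$ as $k\downarrow k_*$, so Proposition 9 proves the first assertion.

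Now let $r>N(q-1)$. We use [IS, Theorem 1.1], after multiplying the unknown by a constant. For $\Lambda,R>0$, solutions of
$$W_t=\Delta W,\qquad \partial_\nu W=\Lambda W^q$$
with continuous data $W(0)\ge0$ and $\|W(0)\|_r\le R$ exist on a common interval $(0,T]$. There they satisfy $W\le Ct^{-N/(2r)}$ with a common $C$.

Take $W(0)=1+|\phi_n|$, so that $W\ge1$. Choose $\Lambda'$ and then $\Lambda$ large. Then $e^{\Lambda't}W$ is a supersolution of (P), and $-e^{\Lambda't}W$ a subsolution, for $t\le\min\{T,1\}$. Hence $K\le Ct^{-N(q-1)/(2r)}$ for all pairs from the sequence $S(\cdot)\phi_n$. Since $N(q-1)/(2r)<1/2$, Lemmas 7(a) and 8 apply. ∎

## 6. Proof of Theorem 4(a)

If $q<1+1/N$, then $r>N(q-1)$ and Theorem 3 applies. If $q\ge3$, then $\omega\le1/5$ gives $r_*<1+q/3\le q-1$, and Theorem 3 applies again.

So let $1+1/N\le q\le3$. Multiplying $u$ by a constant, we may take $a=1$ and $b=\gamma/\sqrt q$. In this section $c$ and $C$ depend only on $\Omega$, and all times lie in a sufficiently short interval $(0,t_1]$.

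For two solutions put $w=|u-v|$ and $H=(|u|+|v|)^{q-1}$. By (2) with $\kappa=1/2$,
$$H\le Ct^{-1/2},\qquad cH^2\le F\le C/t,\qquad 0\le K\le C\gamma H.$$
We show that the absorption term in (4) compensates the boundary term up to an error of order $\gamma^2$.

**Step 1: two local estimates.** For $X=(x,t)$, write
$$Q_\rho(X)=(\overline\Omega\cap B_\rho(x))\times(t-\rho^2,t].$$
Fix $X_0=(x_0,t_0)$ with $x_0\in\Gamma$, and set
$$R=\tfrac12\sqrt{t_0},\quad Q=Q_R(X_0),\quad \Sigma=Q_{R/4}(X_0)\cap(\Gamma\times\mathbb R),\quad W=\sup_{Q_{R/2}(X_0)}w.$$

By Kato's inequality, both $Z=w$ and $Z=|u|+|v|$ are weak subsolutions of the heat equation in $Q$, with $\partial_\nu Z\le(C/R)Z$. For such $Z$, Moser's local maximum principle states that
$$\sup_{Q_{\rho/2}(X)}Z^\theta\le C\rho^{-N-2}\iint_{Q_\rho(X)}Z^\theta\qquad\text{if }Q_\rho(X)\subset Q. \tag{9}$$
This holds for every $\theta>0$, with $C$ locally uniform in $\theta$; see [L, Ch. VI] and the proof of [IS, Lemma 3.1]. In particular,
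$$W\le CR^{-N-2}\iint_Qw.$$

Next rescale $Q$ to unit size, multiplying $u$ and $v$ by $R^{2\alpha}$. The rescaled solutions are uniformly bounded, hence uniformly Hölder continuous on smaller cylinders. Their difference therefore solves a linear problem with a bounded potential and a Hölder continuous Robin coefficient. For such problems, the $C^{1+\epsilon,(1+\epsilon)/2}$ norm on a smaller cylinder is bounded by a constant times the sup norm [L, Chs. IV and VI]. Scaling back, we get $C_2\ge4$ such that
$$|w(X)-w(Y)|\le C_2W\rho/R\qquad(X\in\Sigma,\ Y\in Q_\rho(X),\ \rho\le R/8). \tag{10}$$

**Step 2: a trace inequality.** We may assume $W>0$. Put $\rho(Y)=R\,w(Y)/(2C_2W)$. Let $X\in\Sigma$ with $w(X)>0$. Then $\rho(X)\le R/8$, and (10) gives
$$\tfrac12w(X)\le w(Y)\le\tfrac32w(X)\qquad\text{for }Y\in Q_{\rho(X)}(X).$$
Apply (9) to $|u|+|v|$ with $\theta=2(q-1)$. This yields
$$H(X)^2w(X)^2\le\frac{CW}R\iint_{Q_{\rho(X)}(X)}\frac{H(Y)^2w(Y)}{\rho(Y)^{N+1}}\,dY.$$
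For fixed $Y$, the points $X\in\Sigma$ with $Y\in Q_{\rho(X)}(X)$ lie within parabolic distance $2\rho(Y)$ of $Y$. They form a set of surface-time measure at most $C\rho(Y)^{N+1}$. By Fubini's theorem,
$$\iint_\Sigma H^2w^2\le\frac{CW}R\iint_QH^2w.$$
Now use the Cauchy–Schwarz inequality, the bound $|\Sigma|\le CR^{N+1}$ and the bound for $W$. With $\tau$ denoting time,
$$\iint_\Sigma Kw\le C\gamma\Big(\iint_Q\frac w\tau\Big)^{1/2}\Big(\iint_QFw\Big)^{1/2}. \tag{11}$$

**Step 3: summation.** Let $2s\le t\le t_1$. Take the times $t_0=(63/64)^nt$, $n\ge0$, that are at least $2s$. For each of them, let $x_0$ run over a maximal $R/4$-separated subset of $\Gamma$. The sets $\Sigma$ cover $\Gamma\times[2s,t]$. The sets $Q$ lie in $\overline\Omega\times(s,t]$ and have bounded overlap.

Write $M(\tau)=\|w(\tau)\|_1$. Summing (11) and using Young's inequality,
$$\int_{2s}^t\!\int_\Gamma Kw\le\int_s^t\!\int_\Omega Fw+C\gamma^2\int_s^tM(\tau)\frac{d\tau}\tau.$$
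Insert this in (4) with $r=1$ and $\psi=1$:
$$M(t)\le M(2s)+\int_s^{2s}\!\int_\Omega Fw+C\gamma^2\int_s^tM(\tau)\frac{d\tau}\tau.$$
By Lemma 7(b), $M\le CM(s)$ on $[s,2s]$. Since $F\le C/\tau$, it follows that
$$M(t)\le CM(s)+C\gamma^2\int_s^tM(\tau)\frac{d\tau}\tau\qquad(s\le t\le t_1).$$
Gronwall's inequality gives $M(t)\le C(t/s)^{C\gamma^2}M(s)$. As $\alpha\ge1/4$, this is (5) with $\sigma=1+C_\Omega\gamma^2$. Proposition 9 finishes the proof. ∎

## 7. Proof of Theorem 4(b)

We build a solution that grows out of a Cantor subset of $\Gamma$. Normalize $b=1$, so that $a=q/\gamma^2$. We shall take $c_\Omega\le1$, so $q<3$. In Steps 1 and 2, constants depend only on $\Omega$.

We use the Gaussian bounds for the Neumann heat kernel [D, Theorem 3.2.9], [CK]:
$$ct^{-N/2}e^{-C|y-z|^2/t}\le G(y,z,t)\le Ct^{-N/2}e^{-c|y-z|^2/t}\qquad(y,z\in\overline\Omega,\ 0<t\le1). \tag{12}$$

**Step 1: the singular set.** Let $\beta\in[1/2,N/2]$ and $D=N-2\beta\in[0,N-1]$. There is a compact set $E\subset\Gamma$ carrying a probability measure $\mu$ such that
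$$c\rho^D\le\mu(B_\rho(x))\le C\rho^D\qquad(x\in E,\ 0<\rho\le1), \tag{13}$$
with constants independent of $D$.

For $D=0$, take a point. Otherwise let $\theta=D/(N-1)$. Consider the random number $\sum_j\epsilon_j2^{-j}$, where the $\epsilon_j$ are independent fair binary digits if $\lfloor j\theta\rfloor>\lfloor(j-1)\theta\rfloor$, and are zero otherwise. Exactly $\lfloor n\theta\rfloor$ of the first $n$ digits are free. So its law satisfies (13) with exponent $\theta$ and absolute constants. Take the $(N-1)$-fold product and map it into $\Gamma$ by a fixed bi-Lipschitz chart.

Let $d_E=\operatorname{dist}(\cdot,E)$. By (13), $E$ is covered by $C\rho^{-D}$ balls of radius $\rho\le1$. Therefore
$$|\{x\in\Omega:d_E(x)\le\rho\}|\le C\rho^{2\beta}\qquad(\rho>0). \tag{14}$$

**Step 2: a subsolution.** Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For $0<s<t\le1$, define
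$$j_s(z)=s^{-\frac{N-1}2}\int_E\zeta\Big(\frac{z-x}{\sqrt s}\Big)d\mu(x),\qquad J(y,t,s)=\int_\Gamma G(y,z,t-s)j_s(z)\,dS_z.$$
By (13), $j_s\le Cs^{1/2-\beta}$. Also $j_s=0$ where $d_E>\sqrt s$.

The contribution of a single $x\in E$ to $J$ is at most
$$C(1-s/t)^{-1/2}\,t^{-N/2}e^{-c|y-x|^2/t}.$$
Indeed, half of the exponential in (12) supplies the last factor, because $|z-x|\le\sqrt t$. For $s\le t/2$, use $|\Gamma\cap B_{\sqrt s}(x)|\le Cs^{(N-1)/2}$. For $s>t/2$, use that the remaining Gaussian kernel has integral at most $C(t-s)^{-1/2}$ over $\Gamma$.

The same contribution is at least $ct^{-N/2}$ if $s\le t/2$ and $|y-x|\le2\sqrt t$. Integrating in $x$ and using (13), we get
$$J\le C(1-s/t)^{-1/2}t^{-\beta}e^{-cd_E(y)^2/t},\qquad J\ge ct^{-\beta}\ \text{ if }s\le t/2\text{ and }d_E(y)\le\sqrt t.$$

Let $m>0$ be smooth on an interval $(0,2T]\subset(0,1]$, with $m(0+)=0$ and $0<\eta:=tm'/m\le1$. Define
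$$\underline u(y,t)=\frac1{m(t)}\int_0^t(m^2)'(s)\,J(y,t,s)\,ds.$$
The function $m\underline u$ solves the heat equation with flux $(m^2)'j_t$, which is smooth for $t>0$. So $\underline u$ is positive and smooth for $t>0$.

Since $\eta\le1$, we have $m(t/2)\ge m(t)/2$, and $(m^2)'\le4m(t)^2/t$ on $[t/2,t]$. Hence there are constants $0<c_3\le1\le C_3$ with
$$\underline u\le C_3mt^{-\beta}e^{-c_3d_E^2/t},\qquad \underline u\ge c_3mt^{-\beta}\ \text{ where }d_E\le\sqrt t, \tag{15}$$
$$\underline u_t-\Delta\underline u=-\frac\eta t\,\underline u,\qquad \partial_\nu\underline u=2m'j_t\le C_3\,\eta\,m\,t^{-\beta-1/2}\,\mathbf 1_{\{d_E\le\sqrt t\}}.$$

Put $c_4=c_3^3/C_3$ and $c_*=c_4^2/(3C_3^4)$. Suppose that $m$ satisfies
$$\eta=c_4\sqrt t\,(mt^{-\beta})^{q-1}\le c_*\gamma^2. \tag{16}$$
Using $q\le3$ and $p-1=2(q-1)$, we obtain
$$\partial_\nu\underline u\le\underline u^q,\qquad a\underline u^{p-1}\le\frac{3C_3^4}{\gamma^2c_4^2}\,\frac{\eta^2}t\le\frac\eta t.$$
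So $\underline u$ is a subsolution of (P) on $(0,2T]$. The function $m$ is chosen in Steps 4 and 5. From now on constants may depend on all parameters.

**Step 3: localization.** Let $\tau_n\to0$, let $\theta_n\in[0,1]$, and put $u_n=S(\cdot)(\theta_n\underline u(\tau_n))$. By (2) and (S2), a subsequence converges to a solution $u\ge0$. We claim that
$$u(y,t)\le Ct^{-\alpha}e^{-d_E(y)/(4\sqrt t)}\qquad(0<t\le t_\Omega). \tag{17}$$

Fix $(y,t_0)$ and put $R=d_E(y)/4$ and $\lambda=t_0^{-1/2}$. By (2) we may assume $\lambda R\ge1$. By (15), $u_n(0)\to0$ uniformly on $\overline\Omega\cap\overline B_{2R}(y)$.

Apply Lemma 6 with $\ell=\varepsilon'(4R^2-|x-y|^2)/R$, where $\varepsilon'$ is small and independent of $R$. This barrier tends to infinity on $\partial B_{2R}(y)$. For large $n$, the first contact argument gives
$$u_n<M:=CR^{-2\alpha}\qquad\text{on }\overline\Omega\cap\overline B_R(y),\text{ for all }t\ge0.$$
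In this smaller ball, therefore, $(\partial_t-\Delta)u_n\le0$ and $\partial_\nu u_n\le M^{q-1}u_n\le C_4\lambda u_n$. Set
$$Z=M\exp(\Lambda\lambda^2t+\chi),\qquad \chi=\frac\lambda R\big(|x-y|^2-R^2\big)+(C_4+3)h(\lambda d).$$
In the ball, $|\nabla\chi|^2+|\Delta\chi|\le C\lambda^2$ and $\partial_\nu\chi\ge(C_4+1)\lambda$. So for a large constant $\Lambda$, $Z$ is a strict supersolution of these linear inequalities.

Also $Z\ge M$ on $\partial B_R(y)$, and $Z(0)>u_n(0)$ for large $n$. Hence $u_n<Z$. Evaluating at $(y,t_0)$ gives $u(y,t_0)\le CR^{-2\alpha}e^{-\lambda R}$, which implies (17).

**Step 4: the case $r<N(q-1)$.** Set
$$c_\Omega=c_*/N,\qquad \sigma=\min\{N(q-1),\,1+c_\Omega\gamma^2\},\qquad \beta=\sigma\alpha.$$
The hypotheses give $\sigma>r\ge1$ and $q-1\le\sigma\le N(q-1)$. Hence $\beta\in[1/2,N/2]$ and $\alpha<N/2$, and
$$0<\beta-\alpha=(\sigma-1)\alpha\le c_*\gamma^2.$$
So (16) holds for $m=m_0t^{\beta-\alpha}$, where $c_4m_0^{q-1}=\beta-\alpha$.

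Take $\theta_n=1$ in Step 3. Comparison gives $u_n(t)\ge\underline u(t+\tau_n)$ for small $t$, so $u\ge\underline u>0$ there. By (14) and (17),
$$\|u(t)\|_r^r\le Ct^{\beta-r\alpha}=Ct^{(\sigma-r)\alpha}\longrightarrow0\qquad(t\to0).$$

**Step 5: the case $r=N(q-1)=1$.** Take $\beta=\alpha=N/2$, $E=\{x_0\}$ and
$$m(t)=\big((q-1)c_4\log(1/t)\big)^{-1/(q-1)}.$$
Then $\eta=c_4m^{q-1}\to0$ as $t\to0$, so (16) holds if $T$ is small.

Put $\varepsilon_0=\frac12\|\underline u(T)\|_1$. By comparison, $\|S(T)\underline u(\tau_n)\|_1>\varepsilon_0$ for large $n$. By (S1) we can therefore choose $\theta_n\in(0,1)$ with $\|u_n(T)\|_1=\varepsilon_0$. The limit $u$ satisfies (17) and $\|u(T)\|_1=\varepsilon_0>0$.

Suppose that $\|u(s_j)\|_1\ge2\varepsilon_1>0$ along a sequence $s_j\to0$. By (17), there is a constant $A$ such that $u(s_j)$ has mass at least $\varepsilon_1$ in $B_{A\sqrt{s_j}}(x_0)$.

By (2), $au^{p-1}\le\Lambda_1/t$ for $t\le1$. So $t^{\Lambda_1}u$ is a supersolution of the Neumann heat equation. For fixed $L\ge1$ and large $j$, the lower bound in (12) then gives
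$$u(y,(L+1)s_j)\ge c_L\,s_j^{-N/2}\exp\Big(-\frac{2C|y-x_0|^2}{Ls_j}\Big),$$
where $C$ is the constant in (12) and $c_L>0$ is independent of $j$.

Choose $L$ with $2C/L\le c_3$. Since $m(s_j)\to0$, (15) yields $u((L+1)s_j)\ge\underline u(s_j)$ for large $j$. By comparison, $u(T+Ls_j)\ge\underline u(T)$. Letting $j\to\infty$ gives $\varepsilon_0\ge2\varepsilon_0$, a contradiction. Hence $\|u(t)\|_1\to0$ as $t\to0$. ∎

The exact position of the threshold between the bounds of Theorem 4 is not determined here.
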